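\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\J{\mathbb{J}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\KK{\mathcal{K}}

\title{Sharp a priori estimates and the threshold for exact multiplicity in non-coercive Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for Hamilton-Jacobi-Bellman operators with principal half-eigenvalues $\lambda_1^+<0<\lambda_1^-$. Pasinato and Sirakov recently proved the Ambrosetti-Prodi count of solutions for this problem when $|\lambda_1^+|$ is small. We determine the threshold up to which this count holds, and show that immediately beyond it there are right-hand sides with arbitrarily many solutions. We also find the sharp dependence of the a priori estimates on $\lambda_1^\pm$, and prove that the upper branch of solutions is pointwise increasing when $|\lambda_1^+|$ is small.
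\end{abstract}

\section{Introduction}

We are concerned with the size and the number of the solutions of
\begin{equation}\label{D}
F[u]:=F(D^2u,Du,u,x)=g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded $C^{1,1}$-domain, $g\in L^p(\Omega)$ with $n<p<\infty$, and $F$ is convex and uniformly elliptic. The model is the Hamilton-Jacobi-Bellman (HJB) operator
\begin{equation}\label{HJB}
F[u]=\sup_{\alpha\in\mathcal A}\big\{\mathrm{tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u\big\},
\end{equation}
which governs the optimal cost of a controlled diffusion stopped on leaving $\Omega$.

Such an operator has two principal half-eigenvalues $\lambda_1^+\le\lambda_1^-$, with a positive and a negative eigenfunction $\varphi_1^\pm$. If $\lambda_1^+>0$, then \eqref{D} is uniquely solvable \cite{Lions,QS,Ar1}. We treat the case $\lambda_1^+<0<\lambda_1^-$. Put $\phi=\varphi_1^+$ and write the problem as
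\begin{equation}\label{P}
F[u]=h+t\phi\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$\mathcal P_t$}
\end{equation}
Sirakov \cite{Si1} found a number $t^*(h)$ such that \eqref{P} has no solution for $t<t^*(h)$, at least one for $t=t^*(h)$, and at least two for $t>t^*(h)$.

Exact counts go back to Ambrosetti and Prodi \cite{AP}, see also \cite{BP}. They treat $\Delta u+f(u)$, with $f$ strictly convex and $f'$ crossing only the first eigenvalue. Sirakov, Tomei and Zaccur \cite{STZ} replaced $\Delta$ by a linear operator in non-divergence form, provided $\sup f'$ is close enough to its principal eigenvalue; an abstract version is in \cite{CT}. Convexity cannot be dropped \cite{CTZ}.

The work closest to ours is that of Pasinato and Sirakov \cite{PS}. For HJB operators with $-\beta<\lambda_1^+<0<\lambda_1^-$, where $\beta$ is a small constant, they proved the following property.
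\begin{itemize}
\item[(AP)] For every $h$, problem \eqref{P} has no solution if $t<t^*(h)$, one solution or a segment of ordered solutions if $t=t^*(h)$, and exactly two solutions $\underline u_t<\overline u_t$ if $t>t^*(h)$.
\end{itemize}
They also bounded the solutions and $-t^*(h)$, with constants proportional to the product $(1+|\lambda_1^+|^{-1})(1+(\lambda_1^-)^{-1})$. Two questions are left open in \cite{PS}. One is the optimal range of validity of (AP), which was unknown also in the setting of \cite{STZ}. The other is whether $\overline u_t$ is pointwise increasing in $t$, which the authors did not expect.

We show that the range of (AP) is governed by the number
\begin{equation}\label{mu}
\mu=\inf\big\{\tau\in\R:\ \text{some sign-changing } w\in X \text{ satisfies } F_\infty[\pm w]+\tau|w|\ge0\big\}.
\end{equation}
Here $X$ is the space of functions in $W^{2,p}(\Omega)$ that vanish on $\partial\Omega$, the inequality is required for both signs, and $\inf\varnothing=+\infty$. The operator $F_\infty$ is the homogeneous part of $F$ at infinity, so $F_\infty=F$ for \eqref{HJB}.

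Say that two functions \emph{cross} if their difference changes sign. The condition $\mu>0$ prevents solutions from crossing, and excluding crossings is a familiar step in \cite{AP,STZ,PS}. Our main contribution is the converse. Beyond the threshold, (AP) is replaced by unbounded multiplicity:
\begin{itemize}
\item[(UM)] For every $k\in\mathbb N$ there is $g\in L^p(\Omega)$ for which \eqref{D} has $k$ pairwise crossing solutions.
\end{itemize}
For $\Delta u+f(u)$ it is known that more than two solutions can appear when $f'$ crosses several eigenvalues \cite{So}, and that their number tends to infinity with the number of eigenvalues crossed \cite{MP}. In (UM) the operator is fixed, and in the semilinear case it is enough that $f'$ crosses the second eigenvalue. We have not found this statement in the literature even for the Laplacian.

We state here our results for \eqref{HJB}. The general versions are in the next section.

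\begin{theorem}\label{T0}
Let $F$ be as in \eqref{HJB} and measurable in $x$, with $\lambda I\le A^\alpha\le\Lambda I$, $|b^\alpha|,|c^\alpha|\le\Lambda$, and $A^\alpha$ equicontinuous on $\overline\Omega$. Suppose $\lambda_1^+<0<\lambda_1^-$.

\smallskip\noindent I. With a constant $C$ independent of $\lambda_1^\pm$, the solutions of \eqref{D} and the number $t^*(h)$ satisfy
\[
\|u\|_{W^{2,p}}\le C\Big(\frac1{|\lambda_1^+|}+\frac1{\lambda_1^-}\Big)\|g\|_{L^p},\qquad -C\|h^+\|_{L^p}\le t^*(h)\le C\|h^-\|_{L^p}.
\]
The first bound is sharp, up to the value of $C$, for every $F$.

\smallskip\noindent II. If $\mu>0$, then $F$ has property (AP). For $\tau>0$, the operator $F[u]+\tau|u|$ has property (AP) if $\tau<\mu$, and property (UM) if $\tau>\mu$.

\smallskip\noindent III. There is $\beta=\beta(n,p,\lambda,\Lambda,\Omega)>0$ such that, if $\lambda_1^+>-\beta$, then $\mu>0$ and $\overline u_t(x)$ is strictly increasing in $t$ for every $x\in\Omega$.
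\end{theorem}

\section{Main results and Examples}

Let $\J=\mathcal S^n\times\R^n\times\R$, with elements $\xi=(M,q,r)$. We write $Ju=(D^2u,Du,u)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $\|u\|_X=\|Ju\|_p$. With $d(x)=\mathrm{dist}(x,\partial\Omega)$, the notation $u\ll v$ means $\inf_\Omega (v-u)/d>0$. This is an open condition in the space $C^1_0(\overline\Omega)\supset X$ of $C^1$ functions vanishing on $\partial\Omega$. Fix $0<\lambda\le\Lambda$ and $\gamma,\delta>0$, let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$, and put
\[
\LL_0^\pm(\xi)=\mathcal M^\pm(M)\pm\gamma|q|,\qquad \LL^\pm(\xi)=\LL_0^\pm(\xi)\pm\delta|r| .
\]

Our operators $F:\J\times\Omega\to\R$ are measurable in $x$, with $F(0,x)=0$. We denote by (SC) the following three hypotheses.
\begin{itemize}
\item[(H1)] $F$ is convex in $\xi$, and $\LL^-(\xi-\xi')\le F(\xi,x)-F(\xi',x)\le\LL^+(\xi-\xi')$.
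\item[(H2)] If $F_\infty(\xi,x):=\lim_{R\to\infty}F(R\xi,x)/R$, then $F_\infty(M,0,0,x)$ extends continuously to $\mathcal S^n\times\overline\Omega$.
\item[(U)] $A(\eps):=\sup_{\xi,x}\{F_\infty(\xi,x)-F(\xi,x)-\eps|\xi|\}$ is finite for each $\eps>0$.
\end{itemize}
In \cite{PS} it is assumed that $A_0:=A(0)<\infty$. The weaker condition (U) is automatic when $F_\infty-F$ does not depend on $x$, since the limit in (H2) is then uniform on $\{|\xi|=1\}$.

We abbreviate $H=F_\infty$. This operator is positively homogeneous and satisfies (SC). By convexity,
\begin{equation}\label{rec}
F(\xi,x)-F(\xi',x)\le H(\xi-\xi',x).
\end{equation}
The symbols $\lambda_1^\pm$, $\varphi_1^\pm$ and $\phi=\varphi_1^+$ refer to $H$, with $\|\varphi_1^\pm\|_\infty=1$. \emph{In all our results we assume (SC) and}
\[
\lambda_1^+<0<\lambda_1^-,\qquad\text{and we set}\qquad \kappa=\frac1{|\lambda_1^+|}+\frac1{\lambda_1^-}.
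\]
The positive constants $c_0,C_0$ depend only on $n,p,\lambda,\Lambda,\gamma,\delta,\Omega$. The constant $C_1$ may also depend on the modulus of continuity in (H2). Differential inequalities are understood in the $L^p$-viscosity sense \cite{CCKS}, which for functions in $X$ means almost everywhere.

The first theorem says that the eigenvalues affect only one component of a solution.

\begin{theorem}\label{T1}
Suppose $A_0<\infty$. Let $u\in C(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $-g^-\le F[u]\le g^+$. Then for one of the two signs $u=m\varphi_1^\pm+v$, where
\begin{equation}\label{dec}
0\le m\le \frac{C_0}{|\lambda_1^\pm|}\,(A_0+\|g^+\|_p),\qquad 0\le v\le C_0(A_0+\|g\|_p)\,d .
\end{equation}
In particular $\|u\|_\infty\le C_0\kappa(A_0+\|g\|_p)$. Whether or not $A_0$ is finite,
\begin{equation}\label{apr}
\|u\|_X\le C_1\kappa\Big(\|F[u]\|_p+A\big(\tfrac1{C_1\kappa}\big)\Big)\qquad\text{for all }u\in X.
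\end{equation}
\end{theorem}

For any $F=H$, the choices $u=\varphi_1^\pm$ show that the best constant in $\|u\|_\infty\le C\|F[u]\|_p$ is at least $\frac12|\Omega|^{-1/p}\kappa$. So the factor $\kappa$ is sharp.

\begin{theorem}\label{T2}
There is a convex function $t^*:L^p(\Omega)\to\R$ such that \eqref{P} is solvable exactly when $t\ge t^*(h)$. It satisfies
\begin{equation}\label{lip}
t^*(h_1)-t^*(h_2)\le C_0\|(h_1-h_2)^-\|_p,\qquad -C_0(A_0+\|h^+\|_p)\le t^*(h)\le C_0\|h^-\|_p .
\end{equation}
\end{theorem}

Two more hypotheses will be used only where stated. The first is a form of the strict convexity assumed in \cite{PS}.
\begin{itemize}
\item[(sC)] For some $r_0>0$, $F(\cdot,x)$ is not affine on any segment $[\xi,\xi']$ for which $r\ne r'$ are both in $(0,r_0)$ or both in $(-r_0,0)$.
\item[(NL)] For some $c_1>0$, $\max\{H(\xi,x),H(-\xi,x)\}\ge c_1|r|$ for all $\xi,x$.
\end{itemize}

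\begin{theorem}\label{T3}
Suppose $\mu>0$ or, more generally, that no two solutions of \eqref{D} cross, whatever $g$ is. Then (AP) holds, with $\underline u_t\ll\overline u_t$. Moreover:
\begin{enumerate}
\item Both solutions depend continuously in $X$ on $(h,t)$, for $t>t^*(h)$. As $t\searrow t^*(h)$ they converge to the least and the greatest solution of $(\mathcal P_{t^*})$. If $s<t$, then $\underline u_t\ll\underline u_s$.
\item Suppose $(\mathcal P_{t^*})$ has a single solution for each $h$, as is the case under (sC). Then $F$ is a global fold: homeomorphisms of $X$ and $L^p(\Omega)$ onto $Y\times\R$, where $Y$ is a closed hyperplane of $L^p(\Omega)$, transform $F$ into $(h,s)\mapsto(h,s^2)$.
\item If $\mu>0$, then $\overline u_t/t\to\phi/|\lambda_1^+|$ and $\underline u_t/t\to w_*\ll0$ in $X$ as $t\to\infty$, where $H[w_*]=\phi$.
\end{enumerate}
Finally, there is $\beta=\beta(n,p,\lambda,\Lambda,\gamma,\delta,\Omega)>0$ such that the condition $\lambda_1^+>-\beta$ alone implies $\mu\ge\beta+\lambda_1^+>0$ and $\overline u_s\ll\overline u_t$ for $t^*(h)<s<t$.
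\end{theorem}

The next theorem is the converse, and our main result.

\begin{theorem}\label{T4}
Property (UM) holds in each of the following cases:
\begin{enumerate}
\item $\mu<0$ and (NL) holds;
\item some sign-changing $w\in X$ satisfies $H[w]>0$ and $H[-w]>0$ a.e.\ in $\Omega$.
\end{enumerate}
\end{theorem}

For $\tau>0$ the operator $F[u]+\tau|u|$ satisfies (SC) and (NL). Its half-eigenvalues are $\lambda_1^+-\tau$ and $\lambda_1^-+\tau$, and its number \eqref{mu} is $\mu-\tau$. So Theorems \ref{T3} and \ref{T4} give a necessary and sufficient condition, with no extra hypothesis on $F$.

\begin{corollary}\label{C1}
Let $\tau>0$. Then $F[u]+\tau|u|$ has property (AP) if $\tau<\mu$, and property (UM) if $\tau>\mu$. In particular, (AP) holds for all small $\tau\ge0$ if and only if $\mu>0$.
\end{corollary}

Theorem \ref{T0} is contained in the above statements. We also obtain the optimal constant in the setting of \cite{STZ}.

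\begin{corollary}\label{C2}
Let $L$ be a linear operator satisfying (SC), with principal eigenvalue $\lambda_1$. Let $f$ be convex and Lipschitz, with $f(0)=0$ and $a=\inf f'<\lambda_1<b=\sup f'$. Put
\[
b^*=\inf\big\{\operatorname{ess\,sup}V:\ V\in L^\infty(\Omega),\ V\ge a,\ (L+V)w=0\text{ for some sign-changing }w\in X\big\}.
\]
Then $Lu+f(u)$ has property (AP) if $b<b^*$, and property (UM) if $b>b^*$.
\end{corollary}

Let us relate $\mu$ to the hypothesis of \cite{PS}. If $w$ and $\tau$ are as in \eqref{mu}, the maximum principle of \cite{QS} gives $\lambda_1^+(H,\Omega')\le\tau$ for each nodal domain $\Omega'$ of $w$. Hence
\[
\mu\ge\inf\big\{\max\{\lambda_1^+(H,\Omega_1),\lambda_1^+(H,\Omega_2)\}:\ \Omega_1,\Omega_2\subset\Omega\text{ disjoint domains}\big\}.
\]
The constant $\beta$ of \cite{PS} is chosen so that $\lambda_1^+(H,\Omega')$ is uniformly positive when $|\Omega'|\le|\Omega|/2$. Their hypothesis therefore implies $\mu>0$. The constant $\beta$ for which we prove that $\overline u_t$ increases may be smaller than theirs.

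We give three examples. In them $\lambda_1<\lambda_2$ are the first Dirichlet eigenvalues of $-\Delta$, with eigenfunctions $\varphi_1>0$ and $\varphi_2$. Recall that if $w$ changes sign and $-w\Delta w\le cw^2$, then $c\ge\lambda_2$, as one sees by testing with $w^+$ and $w^-$.

First, for $\Delta u+f(u)$ this gives $b^*=\lambda_2$, and $\mu=\lambda_2-b$ when $b\le\lambda_2$. We recover the whole classical range $\lambda_1<b<\lambda_2$, and obtain (UM) for every $b>\lambda_2$.

Second, let $F[u]=\max\{\Delta u,\Lambda\Delta u\}+cu$ with $\lambda_1<c<\Lambda\lambda_1$. The same test gives $\mu\ge\lambda_2-c$, while
\[
F[\pm\varphi_2]=(c-\lambda_2)(\pm\varphi_2)^++(\Lambda\lambda_2-c)(\pm\varphi_2)^- .
\]
So (AP) holds if $c<\lambda_2$, and (UM) holds if $c>\lambda_2$.

Third, the case $\mu=0$ cannot be decided by any condition on $F_\infty$. Take $b=\lambda_2$ in the first example. If $f$ is strictly convex, its difference quotients are less than $\lambda_2$, so solutions do not cross and (AP) holds. If $f(u)=bu^+-au^-$, the pairwise crossing functions $\varphi_1+s\varphi_2$, with $|s|$ small, all solve the same equation.

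Section 3 collects the known results we use, and Section 4 contains the proofs. Two approximation lemmas are proved in the Appendix.

\section{Preliminaries}

By (U), for $u\in X$ and $\eps>0$,
\begin{equation}\label{HF}
0\le H[u]-F[u]\le\eps|Ju|+A(\eps).
\end{equation}
The following is \cite[Theorem 1.2]{DKL}, applied with leading part $H(M,0,0,x)$. That theorem allows a remainder which is $o(|M|)$ uniformly in $x$, and (U) provides this.

\begin{theorem}[\cite{DKL}]\label{DKL}
Under (SC), for each $g\in L^p(\Omega)$ there is a unique $u\in X$ with $F[u]-\delta u=g$. Moreover,
\begin{equation}\label{W2p}
\|u\|_X\le C_1(\|H[u]\|_p+\|u\|_\infty)\qquad\text{for all }u\in X.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{QS}]
There are $\lambda_1^\pm\in\R$ and $\varphi_1^\pm\in X$ with $\pm\varphi_1^\pm>0$ in $\Omega$ and $H[\varphi_1^\pm]=-\lambda_1^\pm\varphi_1^\pm$. Also $|\lambda_1^\pm|\le C_0$, so $\kappa\ge c_0$.
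\end{theorem}

The operators $F-\delta$, $\LL_0^\pm$ and $\LL_0^\pm-\delta$ are nonincreasing in $u$. They satisfy the comparison principle when one of the two functions is in $X$ \cite{CCKS}. In particular, viscosity solutions of \eqref{D} belong to $X$.

For $u,v\in X$, (H1) lets us write $(F-\delta)[u]-(F-\delta)[v]$ as a linear uniformly elliptic operator applied to $u-v$, with bounded measurable coefficients and nonpositive zero order coefficient. The ABP and Krylov-Safonov estimates \cite[Chapter 9]{GT} then give $\alpha\in(0,1)$, with the same dependence as $C_0$, such that
\begin{equation}\label{Ca}
\|u-v\|_{C^\alpha(\overline\Omega)}\le C_0\|(F-\delta)[u]-(F-\delta)[v]\|_p .
\end{equation}

For $0\le f\in L^p(\Omega)$, let $\BB f\in X$ solve $\LL_0^+[\BB f]=-f$. Then $0\le\BB f\le C_0\|f\|_p\,d$, and by (H1)
\begin{equation}\label{B}
F[u+\BB f]\le F[u]-f+\delta\BB f,\qquad F[u-\BB f]\ge F[u]+f-\delta\BB f .
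\end{equation}

\begin{theorem}[\cite{Si2}]
There is $p_0\in(0,1)$, with the same dependence as $C_0$, such that if $v\in C(\overline\Omega)$, $v\ge0$ and $\LL^-[v]\le f$, where $0\le f\in L^p(\Omega)$, then
\begin{equation}\label{WH}
\|v/d\|_{p_0}\le C_0\big(\inf_\Omega v/d+\|f\|_p\big).
\end{equation}
If also $\LL^+[v]\ge-f$ and $v=0$ on $\partial\Omega$, then
\begin{equation}\label{Har}
\sup_\Omega v/d\le C_0\big(\inf_\Omega v/d+\|f\|_p\big).
\end{equation}
\end{theorem}

In \cite{Si2} there is no zero order term. To reduce \eqref{WH} to that case, replace $v$ by $v+\BB f$, so that $f=0$. Then $e^{x_{n+1}}v(x)$ is a supersolution of $\LL_0^-$ in $\Omega\times\R$, with $\gamma+\delta+\lambda$ in place of $\gamma$. Inequality \eqref{Har} follows from \eqref{WH}, the bound $v\le\BB(f+\delta v)$, and $\|v\|_p\le\eps\|v\|_\infty+C_\eps\|v\|_{p_0}$.

Inequality \eqref{WH} contains \emph{Hopf's lemma}: if $v\ge0$ and $\LL^-[v]\le0$, then $v\equiv0$ or $v\gg0$. It applies to $v=u_1-u_2$ whenever $u_1\ge u_2$ are in $X$ and $F[u_1]\le F[u_2]$. Using \eqref{Har} with $\delta+|\lambda_1^\pm|$ in place of $\delta$, we also get
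\[
c_0d\le|\varphi_1^\pm|\le C_0d .
\]

We close this section with a compactness lemma and a barrier.

\begin{lemma}\label{comp}
If $u_l\in X$ is bounded in $L^\infty(\Omega)$ and $F[u_l]\to g$ in $L^p(\Omega)$, then a subsequence converges in $X$ to a solution of \eqref{D}.
\end{lemma}

\begin{proof}
By \eqref{HF} and \eqref{W2p} the sequence is bounded in $X$, so a subsequence converges in $C^1$ to some $u$. By \eqref{Ca}, $u=(F-\delta)^{-1}(g-\delta u)$. Hence $u\in X$ and $F[u]=g$.

The functions $z_l=u_l-u$ solve equations $\mathrm{tr}(A_l(x)D^2z_l)=f_l$, with $\lambda I\le A_l\le\Lambda I$ and $f_l\to0$ in $L^p$. Lin's estimate (\cite{Lin}, \cite[Lemma 2.3]{DKL}) bounds $\|D^2z_l\|_{L^s}$ on balls in $\Omega$ by $C(\|f_l\|_n+\|z_l\|_\infty)$, for some $s>0$. So $Jz_l\to0$ in measure. By \eqref{HF} and (H1),
\[
|H[z_l]|\le\eps|Jz_l|+\min\big\{C_0|Jz_l|,\ |F[u_l]|+C_0|Ju|+A(\eps)\big\}.
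\]
The minimum tends to $0$ in $L^p$ by Vitali's theorem. Taking $\eps=1/(2C_1)$ and using \eqref{W2p}, we get $\|z_l\|_X\to0$.
\end{proof}

\begin{lemma}\label{bar}
If $0\le f\in L^p(\Omega)$ and $f\not\equiv0$, there are $y\in X$ and $K>0$ with $\LL^+[y]\le Kf-1$.
\end{lemma}

\begin{proof}
Solve $(\LL_0^+-\delta)[y_0]=f$ and $(\LL_0^+-\delta)[y_1]=-1$ in $X$. By comparison and Hopf's lemma $y_0\ll0$, so $y=Ky_0+y_1\le0$ for large $K$. Then $\LL^+[y]=(\LL_0^+-\delta)[y]\le Kf-1$.
\end{proof}

\section{Proofs of the main results}

We begin with the a priori estimate, which is obtained by touching the solution from below with a multiple of an eigenfunction.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $f=g^++A_0$, so that $-g^-\le H[u]\le f$. By comparison $|u|\le\BB(g^-+f+\delta|u|)$, so $u/d$ is bounded.

If $u\ge0$, let $\varphi=\varphi_1^+$, $\nu=|\lambda_1^+|$ and $m=\inf u/\varphi$. Otherwise let $\varphi=\varphi_1^-$, $\nu=\lambda_1^-$ and $m=\sup u/\varphi$. In both cases $m\ge0$ and $H[m\varphi]=m\nu|\varphi|$. The function $v=u-m\varphi$ satisfies $v\ge0$, $\inf v/d=0$, and
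\begin{equation}\label{two}
\LL^-[v]\le f-m\nu|\varphi|,\qquad \LL^+[v]\ge-g^--m\nu|\varphi| .
\end{equation}

Let $\psi_0\in X$ solve $(\LL_0^--\delta)[\psi_0]=-d$. This function does not depend on $F$, and $\psi_0\ge c_0d$ by Hopf's lemma. Put $s=c_0m\nu$. Since $\LL_0^--\delta$ is superadditive,
\[
(\LL_0^--\delta)[s\psi_0-\BB f]\ge f-sd\ge f-m\nu|\varphi| .
\]
Comparison gives $v\ge s\psi_0-\BB f\ge(c_0s-C_0\|f\|_p)d$. As $\inf v/d=0$, we obtain $m\nu\le C_0\|f\|_p$. Now \eqref{two} and \eqref{Har} give the bound on $v$ in \eqref{dec}.

Applying this to $H$ and using \eqref{W2p}, we get $\|u\|_X\le C_1\kappa\|H[u]\|_p$ for all $u\in X$. Then \eqref{HF} with $\eps=1/(2C_1\kappa)$ yields \eqref{apr}, after enlarging $C_1$.
\end{proof}

By \eqref{apr} and Lemma \ref{comp}, the map $F:X\to L^p(\Omega)$ is \emph{proper}, in the sense that preimages of compact sets are compact.

From now on sub- and supersolutions belong to $X$, and are called \emph{strict} if they are not solutions. The solutions of \eqref{D} are the fixed points of
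\[
S_g(v)=(F-\delta)^{-1}(g-\delta v).
\]
By Section 3, $S_g$ is order preserving and sends $L^\infty$-bounded sets to bounded subsets of $X$. As a map into $C_0^1(\overline\Omega)$, it is continuous and compact in $(g,v)$.

\begin{lemma}\label{sub}
Given $g\in L^p(\Omega)$ and $\overline v\in X$, problem \eqref{D} has a strict subsolution $\underline v\ll\overline v$. If $\overline v$ is a supersolution, then \eqref{D} has a solution $u\le\overline v$.
\end{lemma}

\begin{proof}
Let $f_R=H[R\varphi_1^-]-F[R\varphi_1^-]+g^+\ge0$. By \eqref{HF}, $\|f_R\|_p=o(R)$ as $R\to\infty$. By \eqref{B}, the function $\underline v=R\varphi_1^--\BB f_R$ satisfies
\[
F[\underline v]\ge R\lambda_1^-|\varphi_1^-|+g^+-o(R)d .
\]
So $F[\underline v]>g$ and $\underline v\ll\overline v$ for large $R$. If $\overline v$ is a supersolution, then $S_g$ maps the order interval $[\underline v,\overline v]\subset C_0^1(\overline\Omega)$ into a compact subset of itself, and Schauder's theorem applies.
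\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{sub}, $F(X)$ is the set of all $g$ for which \eqref{D} has a supersolution. So it is convex, contains $0$, and is stable under addition of nonnegative functions. It is closed because $F$ is proper.

If $F[u]=h_2+t\phi$ and $f=(h_1-h_2)^-$, then \eqref{B} gives
\[
F[u+\BB f]\le h_1+(t+C_0\|f\|_p)\phi .
\]
This proves all the assertions about $t^*(h):=\inf\{t:h+t\phi\in F(X)\}$, except that it is bounded below as claimed.

No $u\in X$ satisfies $H[u]<0$ a.e. Indeed, in the proof of Theorem \ref{T1} we would have $f=0$, hence $m=0$, $u\ge0$ and $\inf u/d=0$, and Hopf's lemma would give $u\equiv0$.

Now let $F[u]=h+t\phi$, and put $f=h^++\eps|Ju|+A(\eps)$. By \eqref{HF} and \eqref{B}, $H[u+\BB f]\le(t+C_0\|f\|_p)\phi$. Therefore
\[
-t\le C_0\big(\|h^+\|_p+\eps\|u\|_X+A(\eps)\big).
\]
If $A_0<\infty$, take $\eps=0$. In general, \eqref{apr} gives $\|u\|_X\le C(1+|t|)$ with $C$ independent of $t$, and a small $\eps$ shows that $t^*(h)>-\infty$.
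\end{proof}

We turn to Theorem \ref{T3}. The next lemma extends to supersolutions the argument by which \cite{PS} shows that three ordered solutions are collinear.

\begin{lemma}\label{three}
Let $u_1\ll u_2\ll u_3$, where $u_1,u_2$ solve \eqref{D} and $u_3$ is a supersolution. Then $u_2$ is a convex combination of $u_1$ and $u_3$, and $u_3$ is a solution.
\end{lemma}

\begin{proof}
Let $s=\sup(u_2-u_1)/(u_3-u_1)\in(0,1)$ and $u=(1-s)u_1+su_3$. Then $u\ge u_2$, $\inf(u-u_2)/d=0$, and $F[u]\le(1-s)g+sF[u_3]\le g$. Hopf's lemma gives $u=u_2$, and then $F[u_3]=g$.
\end{proof}

The monotonicity of the upper branch rests on the following uniform variant of the anti-maximum principle (compare \cite{Ar1}).

\begin{lemma}\label{anti}
There is $\beta=\beta(n,p,\lambda,\Lambda,\gamma,\delta,\Omega)>0$ with the following property. Let $t,\tau\ge0$ and $|\lambda_1^+|+\tau<\beta$. If $w\in X$ satisfies $H[\pm w]\ge\pm t\phi-\tau|w|$ for both signs, then $w\le0$ or $w\gg0$.
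\end{lemma}

\begin{proof}
Otherwise the numbers $m_\pm=\sup(\pm w/\phi)$ satisfy $m_+>0$ and $m_-\ge0$. Multiplying $w$ and $t$ by a constant, we may assume $m_++m_-=1$, so that $|w|\le\phi$. Put $z_\pm=m_\pm\phi\mp w$ and $s=|\lambda_1^+|+\tau$. Then $z_\pm\ge0$, $\inf z_\pm/d=0$, $z_++z_-=\phi$, and
\[
\LL^-[z_\pm]\le H[m_\pm\phi]-H[\pm w]\le(s\mp t)\phi .
\]
Since $z_-\not\equiv\phi$, we have $z_+\not\equiv0$, and Hopf's lemma forces $t<s$. Then \eqref{WH} gives $\|z_\pm/d\|_{p_0}\le C_0s$. Hence $c_0\le\|\phi/d\|_{p_0}\le C_0s$, which is false if $\beta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $F[u]=F[v]$, then $H[\pm(u-v)]\ge0$ by \eqref{rec}. So $\mu>0$ does exclude crossings. When there are no crossings, Hopf's lemma shows that distinct solutions are ordered by $\ll$. Write $g=h+t\phi$.

If $v$ is a strict supersolution, apply Lemma \ref{bar} to $f=g-F[v]$. This gives
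\begin{equation}\label{push}
F[v+\tau y]\le g-\tau\le g-\tau\phi\qquad\text{for }0<\tau\le1/K .
\end{equation}

\emph{The case $t=t^*$.} By \eqref{push}, every supersolution is a solution. So the solution set is convex. It is also compact, and the linear map $u\mapsto\int u$ is injective on it. Hence it is a point or a segment.

\emph{At least two solutions for $t>t^*$.} This is the degree argument of \cite{AH,Si1,PS}. Let $\overline v$ solve $(\mathcal P_{t^*})$, so that it is a strict supersolution of \eqref{P}. Take $\underline v$ from Lemma \ref{sub}, and set
\[
\mathcal O=\{u\in C_0^1(\overline\Omega):\ \underline v\ll u\ll\overline v,\ \|u\|_{C^1}<R\}.
\]
This set is open and convex. For large $R$, comparison and Hopf's lemma give $S_g(\overline{\mathcal O})\subset\mathcal O$, so $\deg(I-S_g,\mathcal O,0)=1$. The degree on a large ball is $0$, as we see by lowering $t$ below $t^*$ and using \eqref{apr}. So there is a solution in $\mathcal O$ and another one outside.

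\emph{At most two solutions for $t>t^*$.} Suppose $u_1\ll u_2\ll u_3$ are solutions, and let $e=u_3-u_1$. By Lemma \ref{three} and convexity, $u_2+se$ is a supersolution for small $|s|$. Let $m=\inf(\overline v-u_2)/e$. For small $\tau>0$,
\[
v=(1-\tau)\Big(u_2-\frac{\tau m}{1-\tau}\,e\Big)+\tau\overline v=u_2+\tau(\overline v-u_2-me)
\]
is a strict supersolution with $v\ge u_2$ and $\inf(v-u_2)/d=0$. This contradicts Hopf's lemma, and (AP) is proved.

For $t>t^*$, Lemmas \ref{sub} and \ref{three} now give:
\begin{equation}\label{sep}
\text{if $v$ is a strict supersolution of \eqref{P}, then $\underline u_t\ll v$, while $\overline u_t\ll v$ is false.}
\end{equation}

\emph{Item 1.} The monotonicity of $\underline u_t$ follows from \eqref{sep}. The midpoint of $\underline u_t$ and $\overline u_t$ is a strict supersolution. By \eqref{push} there are $v\in X$ and $\tau>0$ with $\underline u_t\ll v\ll\overline u_t$ and $F[v]\le g-\tau$.

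Let $g_l\to g$ in $L^p$. For large $l$, the function $v_l=v+\BB((g-g_l)^+)$ is a strict supersolution for $g_l$, and $v\le v_l\le v+o(1)d$. By properness, the solutions for $g_l$ form a precompact set whose limit points lie in $\{\underline u_t,\overline u_t\}$. By \eqref{sep} applied to $v_l$, the lower solutions cannot accumulate at $\overline u_t$, and the upper ones cannot accumulate at $\underline u_t$. This proves continuity.

As $t\searrow t^*$, all limit points solve $(\mathcal P_{t^*})$. They are identified by applying \eqref{sep} to the least and to the greatest solution of that problem.

\emph{Item 2.} If $[u,v]$ is a segment of solutions with $u\ll v$, then $F(\cdot,x)$ is constant on $[Ju(x),Jv(x)]$ for a.e.\ $x$. For $x$ near $\partial\Omega$ this contradicts (sC).

Now assume there are no segments. Let $Y=\{h\in L^p(\Omega):\int h=0\}$. The map $\Phi(h+t\phi)=(h,t-t^*(h))$ is a homeomorphism of $L^p(\Omega)$ onto $Y\times\R$. Let $\Psi(h,s)$ be the greatest solution for $t=t^*(h)+s^2$ if $s\ge0$, and the least one if $s\le0$. Then $\Psi:Y\times\R\to X$ is a bijection, and $\Phi\circ F\circ\Psi(h,s)=(h,s^2)$. The map $\Psi$ is continuous at $s\ne0$ by item 1, and at $s=0$ by the properness of $F$. The last identity shows that $\Psi$ is proper, so it is a homeomorphism.

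\emph{Item 3.} The operator $H$ has the same number $\mu$ as $F$, and for it $t^*(0)=0$ by \eqref{lip}. So $H[w]=\phi$ has exactly two solutions. The lower one satisfies $w_*\ll0$ by \eqref{sep}, and the other is $\phi/|\lambda_1^+|$.

If $u_t$ is either branch, then $H[u_t/t]\to\phi$ in $L^p$ by \eqref{apr} and \eqref{HF}. Since $H$ is proper, $u_t/t$ subconverges in $X$ to one of these two solutions. Statement \eqref{sep}, with $v$ a fixed solution of $(\mathcal P_{t^*})$, excludes the positive limit for the lower branch and the negative limit for the upper branch.

\emph{The last assertion.} Lemma \ref{anti} with $t=0$ gives $\mu\ge\beta+\lambda_1^+$. For $s<t$, the function $w=\overline u_t-\overline u_s$ satisfies $H[\pm w]\ge\pm(t-s)\phi$. So $w\gg0$ or $w\le0$. In the second case Hopf's lemma gives $\overline u_t\ll\overline u_s$, contrary to \eqref{sep}.
\end{proof}

It remains to prove the converse. The fact that $w$ changes sign enters the construction through the following lemma.

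\begin{lemma}\label{zlem}
Let $L=\mathrm{tr}(AD^2)+b\cdot D+c$ be uniformly elliptic, with bounded measurable coefficients. If $Lw=0$ for a sign-changing $w\in X$, then $Lz\le-1$ for some $z\in X$.
\end{lemma}

\begin{proof}
Take closed balls $U_\pm\subset\{\pm w>0\}$. By Lemma \ref{bar}, with the structure constants of $L$, there are $y_\pm\in X$ with $Ly_\pm\le-2$ outside $U_\pm$. Put $z_\pm=y_\pm\pm Kw$ and $v=(z_+-z_-)/2$, with $K$ so large that $\pm v\ge1$ on $U_\pm$.

We regularize $\min\{z_+,z_-\}$. Given $\eps\in(0,1)$, let $\Phi$ be smooth, even and convex, with $\Phi(0)=0$ and $\Phi'=1$ on $[\eps,\infty)$. Then $0\le s\Phi'(s)-\Phi(s)\le\eps$. The function $z=(z_++z_-)/2-\Phi(v)$ is in $X$, and
\[
Lz=\frac{1-\Phi'(v)}2\,Ly_++\frac{1+\Phi'(v)}2\,Ly_--\Phi''(v)\,ADv\cdot Dv+c\,\big(v\Phi'(v)-\Phi(v)\big).
\]
The weight of $Ly_\pm$ vanishes on $U_\pm$. So $Lz\le-2+\eps\|c\|_\infty\le-1$ for small $\eps$.
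\end{proof}

\begin{prop}\label{main}
Let $w,\psi\in X$, where $w$ changes sign, and let $Z=\{w=0\}$. Suppose that, for both signs, $H[\pm w]>0$ a.e.\ in $\Omega\setminus Z$ and $H[\pm\psi]>0$ a.e.\ in $Z$. Then (UM) holds.
\end{prop}

The idea is to look for solutions close to $R(u+iw)$, $i=1,\dots,k$, with $R$ large. Since $g$ is not prescribed, $u$ is free, and its jet $Ju$ can be made close in measure to any given field. We first solve an averaged problem, in which a probability distribution on $k$ jets is chosen at each point. We then realize the averages by fine layers, as in convex integration (see for instance \cite{MS}). All this is done continuously in a parameter $y$, and a fixed point in $y$ removes the remaining error.

\begin{proof}
Fix $k\ge3$. We omit $x$ from the notation, and pointwise statements hold a.e. The constants $C$ may depend on $k$, on the structure constants, on $\Omega$, and on $w$, $\psi$ and the function $z$ of Step 1. They do not depend on the parameters introduced after Step 1.

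\medskip\noindent\emph{Step 1. A linear operator with $w$ in its kernel.}
Let $E=(e_1\otimes e_1,0,0)\in\J$. The slopes of $t\mapsto H(\xi+tE)$ lie in $[\lambda,\Lambda]$. So we can define a real number $T(\xi,s)$ by
\[
H\big(\xi-T(\xi,s)E\big)=s,\qquad\text{and then}\qquad |T(\xi,s)-T(\xi',s')|\le C_0|\xi-\xi'|+|s-s'|/\lambda .
\]
Put $G=T(\cdot,0)$. Equivalently, $G(\xi)=\max\ell(\xi)/\ell(E)$ over all linear forms $\ell\le H$. Thus $G$ is convex and positively homogeneous, has the same sign as $H$, and satisfies (H1) with other constants. Let $K$ be a Lipschitz constant of $G$ in $\xi$.

Let $\omega=Jw$ in $\Omega\setminus Z$ and $\omega=J\psi$ in $Z$. Then $G(\pm\omega)>0$. By the theorems of Rademacher and Fubini, there is $\xi_0\in\J$ with $|\xi_0|\le1$ such that, for a.e.\ $x$, the function $G$ is differentiable at both points
\[
\xi_\pm=\pm\omega+\frac{\min\{G(\omega),G(-\omega)\}}{3K}\,\xi_0 .
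\]
Let $\ell_\pm$ be its differentials there. Since $\ell_\pm(\xi_\pm)=G(\xi_\pm)$, we have
\[
a_\pm:=\ell_\pm(\pm\omega)\ge G(\pm\omega)-2K|\xi_\pm\mp\omega|>0 .
\]
Let $\Sigma\subset\R^k$ be the simplex of probability vectors, and define
\[
\theta^0=\frac{(a_-,0,\dots,0,a_+)}{a_++a_-}\in\Sigma,\qquad Lu=\theta_1^0\,\ell_+(Ju)+\theta_k^0\,\ell_-(Ju).
\]
As $\ell_\pm\le G$, the linear operator $L$ is uniformly elliptic with bounded measurable coefficients. We have $Lw=0$ in $\Omega\setminus Z$ by the choice of $\theta^0$, and in $Z$ because $Jw=0$ a.e.\ there. Lemma \ref{zlem} gives $z\in X$ with $Lz\le-1$.

\medskip\noindent\emph{Step 2. The averaged problem.}
Let $\tau,\eps,\sigma\in(0,1)$. They will be chosen small, in this order. Put $\eta=\sigma\eps$ and
\[
w_i=i(w+\sigma\psi)+\eta\,i^2z,\qquad \KK=\Big\{y=(y_1,\dots,y_k):\ \|y_i\|_{C^\alpha(\overline\Omega)}\le\frac{\lambda\eta}{8\delta}\Big\},
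\]
with $\alpha$ from \eqref{Ca}. The set $\KK$ is convex, and compact in the uniform norm.

By differentiability and homogeneity, there is a least positive integer $N=N(x)$ with
\[
|G(N\xi_\pm+Jw_i)-G(N\xi_\pm)-\ell_\pm(Jw_i)|\le\eta/8
\]
for both signs and $i=1,\dots,k$. For $y\in\KK$ define
\[
\xi_1=N\xi_+,\qquad \xi_k=N\xi_-,\qquad \xi_j=-j\nu\omega\ \ (1<j<k),\qquad M_{ij}=T(\xi_j+Jw_i,-\delta y_i),
\]
where $\nu=1$ in $\Omega\setminus Z$ and $\nu=\sigma$ in $Z$. Then
\begin{equation}\label{ends}
|M_{i1}-G(\xi_1)-\ell_+(Jw_i)|\le\eta/4,\qquad |M_{ik}-G(\xi_k)-\ell_-(Jw_i)|\le\eta/4 .
\end{equation}
We look for $\theta\in\Sigma$ such that $\sum_j\theta_jM_{ij}$ is almost independent of $i$.

Let $P$ be the $(k-1)\times k$ matrix with entries $P_{ij}=M_{i+1,j}-M_{ij}$. Define $P^0$ by
\[
P^0_{i1}=\nu a_+,\qquad P^0_{ik}=-\nu a_-,\qquad P^0_{ij}=\begin{cases}\nu G(\omega),& i\ge j,\\ -\nu G(-\omega),& i<j,\end{cases}\quad(1<j<k).
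\]
Note that $P^0\theta^0=0$. Put $Q=\eta(1+|Jz|)+\sigma|J\psi|\chi_{\Omega\setminus Z}$, so that $|Jw_i-i\nu\omega|\le CQ$. For $1<j<k$ this gives $|M_{ij}-G((i-j)\nu\omega)|\le CQ$. Together with \eqref{ends}, we obtain
\begin{equation}\label{PP}
|P-P^0|\le CQ .
\end{equation}
For $\vartheta\in\R^k$ and $1<j<k$,
\begin{equation}\label{second}
(P^0\vartheta)_j-(P^0\vartheta)_{j-1}=\nu\big(G(\omega)+G(-\omega)\big)\vartheta_j .
\end{equation}
Since also $a_++a_->0$, the matrix $P^0$ is injective on $\{\sum_j\vartheta_j=0\}$. So there is a unique $\vartheta$ with
\[
\sum_j\vartheta_j=0,\qquad P^0\vartheta=-P\theta^0=-(P-P^0)\theta^0 .
\]
The matrix $P^0/\nu$ depends only on $x$. Hence there is an a.e.\ finite measurable function $\Gamma(x)$, independent of $\eps$, $\sigma$ and $y$, such that
\[
|\vartheta|\le\rho\min\{\theta_1^0,\theta_k^0\},\qquad\text{where }\rho=\Gamma Q/\nu .
\]
By \eqref{ends}, for $1<j<k$,
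\[
(P\theta^0)_j-(P\theta^0)_{j-1}\le L(w_{j+1}-2w_j+w_{j-1})+\eta=2\eta Lz+\eta<0 .
\]
So \eqref{second} gives $\vartheta_j>0$ for $1<j<k$. Consequently
\[
\theta:=\theta^0+\chi_{\{\rho\le1\}}\,\vartheta\ \in\ \Sigma .
\]
We have $P\theta=(P-P^0)\vartheta$ where $\rho\le1$, and $P\theta=(P-P^0)\theta^0$ elsewhere. By \eqref{PP},
\[
\frac{|P\theta|}\eta\le C\Big(1+|Jz|+\frac{|J\psi|}\eps\chi_{\Omega\setminus Z}\Big)\min\{1,\rho\}.
\]
The right-hand side does not depend on $y$. On $Z$ we have $\rho=\eps\Gamma(1+|Jz|)$. So the right-hand side does not depend on $\sigma$ there, and it tends to $0$ in $L^p(Z)$ as $\eps\to0$, by dominated convergence. For fixed $\eps$, it tends to $0$ in $L^p(\Omega\setminus Z)$ as $\sigma\to0$.

Set $m_{ij}=M_{ij}-M_{1j}$ and $\overline m_i=\sum_j\theta_jm_{ij}=\sum_{l<i}(P\theta)_l$. We have shown that, given $\tau$, we can fix $\eps$ so that for all small $\sigma$
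\begin{equation}\label{avg}
\|\overline m_i\|_p\le\tau\eta\qquad\text{for all $i$ and all }y\in\KK .
\end{equation}
Note that $|m_{ij}|\le C(|Jw_i-Jw_1|+\eta)$, and that $m_{ij}$ and $\theta$ are continuous in $y$ at a.e.\ $x$. So they are continuous in $y$ with values in $L^p$.

\medskip\noindent\emph{Step 3. Approximate solutions.}
Apply Proposition \ref{lam} to the functions $\overline m_i-m_{ij}$. We get a partition $\Omega_1,\dots,\Omega_k$ of $\Omega$ and functions $\zeta_i\in X$, all continuous in $y$, with
\begin{equation}\label{zeta}
\Big\|J\zeta_i-\sum_j\chi_{\Omega_j}(\overline m_i-m_{ij})E\Big\|_p\le\tau\eta .
\end{equation}
In particular $\|\zeta_i\|_\infty\le C\|\zeta_i\|_{W^{1,p}}\le C\eta$.

Put $\widetilde w_i=w_i+\zeta_i$, and let $\Xi=\xi_j-M_{1j}E$ on $\Omega_j$. By the definition of $M_{ij}$, on $\Omega_j$ we have
\[
H(\Xi+Jw_i-m_{ij}E)=H(\xi_j+Jw_i-M_{ij}E)=-\delta y_i .
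\]
So \eqref{avg} and \eqref{zeta} give
\begin{equation}\label{Xi}
\|H(\Xi+J\widetilde w_i)+\delta y_i\|_p\le C\tau\eta .
\end{equation}

The field $\Xi$ is continuous in $y$ for convergence in measure, and is bounded by an a.e.\ finite function independent of $y$. By Proposition \ref{jet} there is $u\in X$, continuous in $y$, such that $Ju-\Xi$ is as small in measure as we wish, uniformly in $y$. Put $v_i=u+\widetilde w_i$. Since $H$ is Lipschitz,
\[
\big|H[v_i]-H[v_1]-H(\Xi+J\widetilde w_i)+H(\Xi+J\widetilde w_1)\big|\le C\min\big\{|Ju-\Xi|,\ |J\widetilde w_i-J\widetilde w_1|\big\}.
\]
As $y$ varies, $J\widetilde w_i-J\widetilde w_1$ stays in a compact subset of $L^p$ that does not depend on $u$. The $p$-th powers of these functions are therefore equi-integrable. So we can choose $u$ such that the right-hand side has $L^p$-norm at most $\tau\eta$, for all $y$.

Let $F_R(\xi,x)=F(R\xi,x)/R$, which satisfies (SC) with the same structure constants. The functions $v_i$ are bounded in $X$, uniformly in $y$. By \eqref{HF} we can fix $R$ such that $\|F_R[v_i]-H[v_i]\|_p\le\tau\eta$ for all $i$ and $y$. Setting $g_y=F_R[v_1]+\delta y_1$ and using \eqref{Xi}, we arrive at
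\begin{equation}\label{approx}
\|F_R[v_i]+\delta y_i-g_y\|_p\le C\tau\eta\qquad\text{for all $i$ and all }y\in\KK .
\end{equation}

\medskip\noindent\emph{Step 4. Exact solutions.}
By Theorem \ref{DKL} there is $U_i\in X$ with
\[
F_R[U_i]-\delta U_i=g_y-\delta y_i-\delta v_i .
\]
By \eqref{Ca} and \eqref{approx}, $\|U_i-v_i\|_{C^\alpha}\le C\tau\eta$. We take $\tau$ from the start so that $C\tau\le\lambda/(8\delta)$. Then $y\mapsto(U_i-v_i)_{i=1}^k$ maps $\KK$ into itself, and it is continuous by \eqref{Ca}. By Schauder's theorem it has a fixed point $y$. For this $y$ we have $F_R[U_i]=g_y$, that is,
\[
F[RU_i]=Rg_y\qquad\text{for }i=1,\dots,k.
\]
Finally, $U_i=u+w_i+\zeta_i+y_i$, so $\|U_i-U_j-(i-j)w\|_\infty\le C\sigma$. Since $w$ changes sign, these $k$ solutions cross pairwise if $\sigma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
In case 2, apply Proposition \ref{main} with $\psi=w$.

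In case 1, $\mu<0$ gives a sign-changing $w\in X$ with $H[\pm w]>0$ outside $Z=\{w=0\}$. Fix $0<\eps<\min\{c_1,\lambda_1^-\}$. The operator $H[u]+\eps u$ still has half-eigenvalues of opposite signs. By Lemma \ref{sub} with $\overline v=0$, and Hopf's lemma, there is $\psi\ll0$ with $H[\psi]+\eps\psi=\chi_{\Omega\setminus Z}$. On $Z$ we have $0<H[\psi]=\eps|\psi|<c_1|\psi|$. So (NL) gives $H[-\psi]>0$ on $Z$, and Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Here $H[u]=Lu+\frac{a+b}2u+\frac{b-a}2|u|$. So (SC) and (NL) hold, and $\lambda_1^+=\lambda_1-b<0<\lambda_1-a=\lambda_1^-$. The difference of two solutions satisfies $(L+V)w=0$ with $a\le V\le b$. Hence solutions do not cross if $b<b^*$, and Theorem \ref{T3} applies.

Let $b>b^*$. Take a sign-changing $w\in X$ and $V\ge a$ with $(L+V)w=0$ and $\operatorname{ess\,sup}V<b$. We may assume $V=a$ on $\{w=0\}$. Put
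\[
U=\{|w|\ge\eps,\ V\ge a+\eps\},\qquad W=(V-a)\chi_U .
\]
Then $V-W\to a$ in $L^p$ as $\eps\to0$. Since $a<\lambda_1$, the operator $L+a:X\to L^p(\Omega)$ is invertible. So we can fix $\eps$ such that $L+V-W$ is invertible too.

For small $\sigma>0$ let $\zeta=-\sigma(L+V-W+\sigma)^{-1}w$, so that $\|\zeta\|_\infty=O(\sigma)$. The function $\widetilde w=w+\zeta$ changes sign and solves $(L+\widetilde V)\widetilde w=0$, where
\[
\widetilde V=V+\sigma-W\zeta/\widetilde w
\]
and the last term is taken to be $0$ outside $U$. For small $\sigma$ we have $a+\sigma\le\widetilde V\le b-\sigma$. Hence $H[\pm\widetilde w]\ge\sigma|\widetilde w|$, so $\mu<0$ and Theorem \ref{T4} applies.
\end{proof}

\section{Appendix}

Here $\KK$ is a compact metric space, and $\Sigma$ and $E$ are as in the proof of Proposition \ref{main}. The first statement is the usual construction of a simple laminate, with a parameter.

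\begin{prop}\label{lam}
Let $\theta:\Omega\to\Sigma$ and $f_{ij}:\Omega\to\R$, $1\le i,j\le k$, depend on $y\in\KK$ continuously in $L^p$. Suppose $\sum_j\theta_jf_{ij}=0$ for each $i$. Then for every $\eps>0$ there are a measurable partition $\Omega_1,\dots,\Omega_k$ of $\Omega$ and functions $\zeta_i\in X$, with $\chi_{\Omega_j}\in L^1$ and $\zeta_i\in X$ continuous in $y$, such that
\[
\Big\|J\zeta_i-\sum_j\chi_{\Omega_j}f_{ij}E\Big\|_p\le\eps\qquad\text{for all $i$ and $y$.}
\]
\end{prop}

\begin{proof}
Consider the open dyadic cubes of side $2^{-l}$ contained in $\Omega$. Replace $\theta$ and $f_{ij}$ by their averages on each cube, and by $(1,0,\dots,0)$ and $0$ on the rest of $\Omega$. By compactness of $\KK$, the new functions converge to the old ones in $L^p$ as $l\to\infty$, uniformly in $y$. As $\theta$ is bounded and the $|f_{ij}|^p$ are equi-integrable, the new sums $\sum_j\theta_jf_{ij}$ tend to $0$ in $L^p$, uniformly in $y$. We subtract these sums from the new $f_{ij}$.

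It is thus enough to treat data that are constant on each cube, with $f_{ij}=0$ outside the cubes. The part outside the cubes is put in $\Omega_1$, and there we take $\zeta_i=0$.

Fix a cube $Q$. Split $[0,1)$ into consecutive intervals $I_j$ of lengths $\theta_j$. Since $\sum_j\theta_jf_{ij}=0$, there is a unique $1$-periodic $C^{1,1}$ function $\Theta_i$ of mean zero with $\Theta_i''=f_{ij}$ on $I_j$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, and set
\[
\Omega_j\cap Q=\{x\in Q:\ Nx_1\in I_j+\mathbb Z\},\qquad \zeta_i(x)=N^{-2}\chi(x)\,\Theta_i(Nx_1).
\]
Then $J\zeta_i=\chi f_{ij}E+O(1/N)$ on $\Omega_j\cap Q$, uniformly in $y$. Choose $\chi$ close to $1$ in $L^p(Q)$ and then $N$ large, both independent of $y$. Continuity in $y$ holds because the endpoints of the $I_j$ and the numbers $f_{ij}$ are continuous in $y$.
\end{proof}

The second statement is an elementary, approximate form of Alberti's Lusin-type theorem \cite{Al}.

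\begin{prop}\label{jet}
Let $\Xi^y:\Omega\to\J$ depend on $y\in\KK$ continuously in measure. Suppose $|\Xi^y|$ is bounded by an a.e.\ finite measurable function independent of $y$. Then for each $\eps>0$ there is a continuous map $y\mapsto u^y\in X$ with $|\{|Ju^y-\Xi^y|>\eps\}|\le\eps$ for all $y$.
\end{prop}

\begin{proof}
First consider a single field $\Xi$. It is close in measure to a field that is constant on each of finitely many disjoint cubes, which fill most of $\Omega$. Subdivide these into much smaller cubes. On each small cube take the quadratic polynomial whose jet at the centre is the given constant. Multiply it by a cutoff supported in the cube and equal to $1$ on most of it. The sum of these products is the required function.

In general, after setting $\Xi^y=0$ on a fixed set of measure at most $\eps/2$, we may assume that the fields are uniformly bounded. They are then continuous in $L^1$. Take a partition of unity $\pi_1,\dots,\pi_m$ on $\KK$ and points $y_l$ such that $\|\Xi^y-\Xi^{y_l}\|_1\le\eps^2/8$ whenever $\pi_l(y)>0$. Choose $u_l\in X$ with $|Ju_l-\Xi^{y_l}|\le\eps/2$ outside a set of measure $\eps/(4m)$. By Chebyshev's inequality, $u^y=\sum_l\pi_l(y)u_l$ has the required property.
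\end{proof}

\end{document}
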